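\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prices}{\mathcal{P}}
\newcommand{\p}{\mathbf{p}}

\title{Posted Prices and Risk Aversion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a seller who has $k$ identical items and a concave utility for revenue. Bhalgat, Chakraborty and Khanna showed that one can compute, in polynomial time, a deterministic sequential posted pricing mechanism that earns a $(1-1/e-\eps)$ fraction of the expected utility of the best dominant strategy incentive compatible mechanism. We give a short, self-contained proof of this theorem.

Our algorithm pretends that each buyer shows up only with probability $t$. It raises $t$ to $1$ in equal steps, and at each step it makes the best change to a single price. The analysis iterates one inequality, and needs no correlation gap bound, linear program, concentration bound or rounding of a fractional solution. The algorithm is deterministic, and its running time is polynomial in $1/\eps$ as well as in the input size.
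\end{abstract}

\section{Introduction}

A risk averse seller maximizes the expectation of a concave function $\U$ of the revenue. The value of a payment then depends on how much the other buyers have paid, so the objective does not separate across buyers as it does in Myerson's theory~\cite{M81}. This makes it natural to look for simple mechanisms that are approximately optimal. A \emph{sequential posted pricing mechanism} (SPM) is one such format: every buyer receives at most one offer, which he may accept or decline.

\paragraph{Posted Prices for a Risk Averse Seller:}
For linear $\U$, SPMs earn a $(1-1/e)$ fraction of the optimum in multi-unit auctions~\cite{CHMS10,Y11}. Sundararajan and Yan~\cite{SY10} studied concave $\U$ for regular distributions, using mechanisms that do not depend on $\U$. The main theorem of Bhalgat, Chakraborty and Khanna~\cite[Theorem~1]{BCK11} allows any known concave $\U$ and any independent distributions. It gives a polynomial time $(1-1/e-\eps)$-approximation to the optimal dominant strategy incentive compatible (DSIC) mechanism.

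Their proof starts from the correlation gap bound of~\cite{ADSY12} and extends it by splitting and merging random variables. It then sorts prices into three classes, simplifies two of the classes by tail bounds, and guesses a summary of the optimal mechanism. Each guess is turned into a randomized SPM by a linear program (LP), and a deterministic SPM is extracted by sampling.

We prove the same theorem without any of these steps; Table~\ref{tab:compare} compares the two proofs. We do not treat the separate results of~\cite{BCK11} on Bayesian incentive compatibility and unit-demand buyers.

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Proof in~\cite{BCK11} & This paper\\
\hline
Source of $1-1/e$ & correlation gap, split and merge & one recurrence\\
Search & $2^{\mathrm{poly}(1/\eps)}$ LPs & $O(n/\eps)$ price changes\\
Object constructed & randomized SPM, then a sample & one price vector\\
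Evaluation of an SPM & simulation & dynamic program\\
\hline
\end{tabular}
\caption{Two proofs of the $(1-1/e-\eps)$-approximation for $n$ buyers.}
\label{tab:compare}
\end{table}

\paragraph{Submodular Maximization:}
As observed in~\cite{BCK11}, the utility of an SPM is a submodular function of the accepted offers. General algorithms for submodular maximization~\cite{CCPV11,GKSS26} therefore come within a factor of about $1-1/e$ of the best \emph{price vector}. Combined as black boxes with the correlation gap, they give only about $(1-1/e)^2$ against the best \emph{mechanism}. The stochastic version in~\cite{AN16} competes with adaptive policies, but such a policy learns an outcome only by selecting the element, whereas a mechanism sees all the bids.

Our proof does borrow ideas from this literature. The closest work is the Poisson process of Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26}. It keeps an integral solution, scales it by a growing parameter $t$, and makes random swaps at random times. Our algorithm is a deterministic, discrete time counterpart of that process. Local search under a slowly changing amount of noise appeared earlier in the work of Oveis Gharan and Vondr\'ak~\cite{OV11}. Bounding a correlated benchmark by the current value plus a sum of marginal values is an idea of Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV07}. What we add is Lemma~\ref{lem:step}, which compares one price change directly with the optimal mechanism. It has no discretization error term, and it needs no stochastic process or differential equation.

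\subsection{Overview of Techniques}
Let each buyer be present with probability $t$, and consider raising $t$ by $\delta$. The newly present buyers contribute at least $\delta$ times the sum of the buyers' marginal values \emph{at their current prices}. If $t\ge n\delta$, the best single price change contributes enough to bring this up to $\delta$ times the sum of their marginal values \emph{at their best prices}. The latter sum is at least the remaining distance to the optimum, because a DSIC mechanism must set each buyer's price without looking at his value. Every step thus closes about a $\delta$ fraction of the distance, and there are about $1/\delta$ steps.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} proves the theorem. Two routine lemmas are proved in Appendix~\ref{app:omitted}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Multi-Unit Auctions:}
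There are $k$ identical items and $n$ buyers, each wanting one item. The values $v_1,\dots,v_n\ge0$ are independent. The seller's utility $\U$ is non-decreasing and concave, with $\U(0)=0$. For a price $q$, let $s_i(q)=\Pr[v_i\ge q]$, and let $X_i(q)$ equal $q$ if $v_i\ge q$ and $0$ otherwise.\footnote{If a buyer declines when $v_i=q$, read $>$ for $\ge$ in these two definitions. The proof of Theorem~\ref{thm:main} is unchanged.}

\smallskip\noindent\textbf{DSIC Mechanisms:}
As in~\cite{BCK11}, we use the standard description of a DSIC mechanism~\cite{M81}. It quotes buyer $i$ a price $P_i$ computed from the other bids and its own coins, and he pays only if he buys at that price. Fix an optimal mechanism, let $R_1,\dots,R_n$ be its payments, and put $\OPT=\E[\U(\sum_i R_i)]$. We use only the following facts:
\begin{equation}\label{eq:dsic}
0\le R_i\le X_i(P_i),\qquad P_i\text{ is independent of }v_i,\qquad\text{at most $k$ of the $R_i$ are nonzero.}
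\end{equation}

\smallskip\noindent\textbf{Input:}
Following~\cite[Section~3.2]{BCK11}, prices come from a known set $\Prices$ of polynomial size. Its elements are positive rationals. The optimal mechanism may also use the prices $0$ and $\infty$, which raise no revenue. We are given the numbers $s_i(q)$ for $q\in\Prices$, and we can evaluate $\U$. Appendix~\ref{app:omitted} explains how to obtain $\Prices$ from the distributions.

\smallskip\noindent\textbf{Sequential Posted Pricing:}
A vector $\p\in\Prices^n$ defines a deterministic SPM. It approaches the buyers from the highest price to the lowest, offering price $p_i$ to buyer $i$ while items remain. This mechanism is DSIC, and its revenue is the sum of the $k$ largest of $X_1(p_1),\dots,X_n(p_n)$.

\section{Risk Averse Seller: Posted Prices for Multi-Unit Auctions}\label{sec:main}

Our goal is the following statement, which contains Theorem~1 of~\cite{BCK11}.

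\begin{theorem}\label{thm:main}
Given a multi-unit auction and $\eps\in(0,1)$, a deterministic algorithm finds a deterministic SPM whose expected utility is at least $(1-\frac1e-\eps)\OPT$. Its running time is polynomial in the input size and $1/\eps$.
\end{theorem}

Section~\ref{sec:thin} defines the objective that guides the algorithm. Section~\ref{sec:alg} states the key lemma and derives the theorem from it, and Section~\ref{sec:step} proves that lemma.

\subsection{Utility of an SPM in a thinned market}\label{sec:thin}

For a finite multiset $A$ of non-negative numbers, let $f(A)$ be $\U$ of the sum of its $k$ largest elements (all of them, if $|A|<k$). We write $+$ for multiset union, and put $\Delta(z\mid A)=f(A+z)-f(A)$. The next lemma is the submodularity observation of~\cite{BCK11}, in the form we need. Its short proof is in the appendix.

\begin{lemma}\label{lem:sub}
The marginal value $\Delta(z\mid A)$ is non-negative, non-decreasing in $z$, and non-increasing as elements are added to $A$. Consequently, for all multisets $A$ and $Z$,
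\begin{equation}\label{eq:sub}
\sum_{z\in Z}\Delta(z\mid A+Z-z)\ \le\ f(A+Z)-f(A)\ \le\ \sum_{z\in Z}\Delta(z\mid A).
\end{equation}
\end{lemma}

Give the buyers arrival times $\tau_1,\dots,\tau_n$, uniform in $[0,1]$ and independent of each other and of the values. For $\p\in\Prices^n$ and $t\in[0,1]$, define
\[
A_t=\{X_i(p_i):\tau_i\le t\}\quad\text{(a multiset)},\qquad \Phi_t(\p)=\E[f(A_t)].
\]
Thus $\Phi_t(\p)$ is the expected utility of the SPM $\p$ when each buyer is present with probability $t$, and $\Phi_1(\p)$ is its true expected utility.

\subsection{Algorithm to find the prices}\label{sec:alg}

A \emph{neighbor} of $\p$ is a vector in $\Prices^n$ that differs from $\p$ in at most one coordinate. The approximation guarantee rests on the next lemma.

\begin{lemma}\label{lem:step}
Let $0<n\delta\le t\le1$ and $\p\in\Prices^n$. Let $B$ be the largest value of $\Phi_t$ on a neighbor of $\p$. Then
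\[
(1+\delta)B\ \ge\ \Phi_{t-\delta}(\p)+\delta\,\OPT .
\]
\end{lemma}

To compare neighbors we use a dynamic program with rounded revenue, as is standard for knapsack problems~\cite{IK75}. It is described in the appendix.

\begin{lemma}\label{lem:eval}
Given $\p$ and rationals $t\in[0,1]$ and $\eta\in(0,1)$, one can deterministically compute an estimate in $[(1-\eta)\Phi_t(\p),\,\Phi_t(\p)]$, in time polynomial in the input size and $1/\eta$.
\end{lemma}

\noindent\textbf{Algorithm:}
Let $N=\lceil 2n/\eps\rceil$ and $\eta=\eps/(2N)$, and start from any $\p\in\Prices^n$. For $t=\frac nN,\frac{n+1}N,\dots,1$, replace $\p$ by the neighbor with the largest estimate of $\Phi_t$. Output the SPM $\p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $L=N-n+1$ iterations, each with at most $n|\Prices|$ estimates, so the running time is as claimed.

Let $\delta=1/N$. Let $\varphi_\ell$ be the value of $\Phi_t(\p)$ at the end of the $\ell$th iteration, and let $\varphi_0\ge0$ be the value of $\Phi_{(n-1)/N}$ on the initial vector. The chosen neighbor is within a factor $1-\eta$ of the best one, so Lemma~\ref{lem:step} gives
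\[
\varphi_\ell\ \ge\ (1-\eta)\,\frac{\varphi_{\ell-1}+\delta\,\OPT}{1+\delta}.
\]
By induction, $\varphi_\ell\ge(1-\eta)^\ell\bigl(1-(1+\delta)^{-\ell}\bigr)\OPT$. Now $(1-\eta)^L\ge1-\eps/2$, and
\[
(1+\delta)^{-L}=\Bigl(1-\frac1{N+1}\Bigr)^{N+1-n}\le e^{-1+n/(N+1)}\le\frac1e+\frac n{N+1}\le\frac1e+\frac\eps2 .
\]
Hence the output has expected utility $\varphi_L\ge(1-\frac\eps2)(1-\frac1e-\frac\eps2)\OPT\ge(1-\frac1e-\eps)\OPT$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}

Let $A_t^{-i}$ be $A_t$ with buyer $i$ left out; it is independent of $(v_i,\tau_i)$. Define buyer $i$'s marginal value at price $q$, and at his best price, by
\[
m_i(q)=\E\bigl[\Delta(X_i(q)\mid A_t^{-i})\bigr],\qquad M_i=\max_{q\in\Prices}m_i(q).
\]
We prove three inequalities and combine them.

\smallskip\noindent\textbf{Raising $t$:}
The multiset $A_t$ consists of $A_{t-\delta}$ and the terms of the buyers with $t-\delta<\tau_i\le t$. By the left half of~\eqref{eq:sub},
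\[
f(A_t)-f(A_{t-\delta})\ \ge\ \sum_i\mathbf 1[t-\delta<\tau_i\le t]\;\Delta(X_i(p_i)\mid A_t^{-i}).
\]
The two factors in each term are independent, so
\begin{equation}\label{eq:raise}
\Phi_t(\p)-\Phi_{t-\delta}(\p)\ \ge\ \delta\sum_i m_i(p_i).
\end{equation}

\smallskip\noindent\textbf{Changing One Price:}
If $p_i$ is replaced by $q$, the value of $\Phi_t$ becomes $\E[f(A_t^{-i})]+t\,m_i(q)$. The best change to $p_i$ therefore gains $t\,(M_i-m_i(p_i))\ge0$. The largest of these $n$ gains is at least their average, and $t/n\ge\delta$, so
\begin{equation}\label{eq:change}
B-\Phi_t(\p)\ \ge\ \delta\sum_i\bigl(M_i-m_i(p_i)\bigr).
\end{equation}

\smallskip\noindent\textbf{Comparing with the Optimal Mechanism:}
Run the optimal mechanism on a fresh copy $v'$ of the values, independently of everything above. Let $R$ be the multiset of its payments, and define $X_i'$ from $v_i'$ as $X_i$ is defined from $v_i$. By~\eqref{eq:dsic} and Lemma~\ref{lem:sub},
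\[
\U\Bigl(\sum_iR_i\Bigr)=f(R)\le f(A_t+R)\le f(A_t)+\sum_i\Delta(R_i\mid A_t)\le f(A_t)+\sum_i\Delta(X_i'(P_i)\mid A_t^{-i}).
\]
The variables $P_i$, $v_i'$ and $A_t^{-i}$ are mutually independent. Given $P_i=q$, the $i$th term of the last sum thus has expectation $m_i(q)\le M_i$ (it is zero if $q\in\{0,\infty\}$). Since $\p$ is its own neighbor, we get
\begin{equation}\label{eq:opt}
\OPT\ \le\ \Phi_t(\p)+\sum_iM_i\ \le\ B+\sum_iM_i .
\end{equation}

\smallskip
Adding~\eqref{eq:raise} and~\eqref{eq:change}, and then applying~\eqref{eq:opt}, yields
\[
B-\Phi_{t-\delta}(\p)\ \ge\ \delta\sum_iM_i\ \ge\ \delta\,(\OPT-B),
\]
which rearranges to the lemma.\qed

\appendix
\section{Omitted Proofs from Section~\ref{sec:main}}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Pad $A$ with $k$ zeros. Let $T$ be the sum of its $k$ largest elements, and let $\theta$ be the $k$th largest. Then
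\[
\Delta(z\mid A)=\U\bigl(T+\max\{z-\theta,0\}\bigr)-\U(T).
\]
This is non-negative and non-decreasing in $z$. It is non-increasing in $\theta$ because $\U$ is monotone, and in $T$ because $\U$ is concave. Adding elements to $A$ can only increase $T$ and $\theta$, which proves the first claim. For~\eqref{eq:sub}, add the elements of $Z$ to $A$ one at a time. Each $z$ is added to a multiset that contains $A$ and is contained in $A+Z-z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
Consider the SPM $\p$ in which buyer $i$, if offered an item, buys independently with probability $t\,s_i(p_i)$. Its revenue $r$ satisfies $\E[\U(r)]=\Phi_t(\p)$.

Let $\beta=\eta/n$. Keep a running total $\tilde r$, initially $0$. After each sale, add the price to $\tilde r$ and round down to an integer power of $1+\beta$. Each of the at most $n$ roundings loses a factor of at most $1+\beta$, so at the end
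\[
r\ \ge\ \tilde r\ \ge\ (1+\beta)^{-n}r\ \ge\ (1-\eta)r .
\]
Since $\U$ is monotone and concave with $\U(0)=0$, it follows that $\U(r)\ge\U(\tilde r)\ge(1-\eta)\U(r)$. So $\E[\U(\tilde r)]$ is a valid estimate.

To compute it, update the joint distribution of $\tilde r$ and the number of items sold, one buyer at a time. A nonzero $\tilde r$ lies between $\frac12\min\Prices$ and $n\max\Prices$. Hence $\tilde r$ takes only $O\bigl(\frac n\eta\log\frac{2n\max\Prices}{\min\Prices}\bigr)$ values, and the number of items sold takes at most $n+1$. All the numbers involved have polynomial bit length.
\end{proof}

\paragraph{Choosing the Price Set:}
The proof uses the optimal mechanism only through~\eqref{eq:dsic}, so $\Prices$ need not contain its exact prices.

If the distributions are given by listing finite supports, let $\Prices$ be the set of positive support points. Raising each $P_i$ to the least support point of $v_i$ that is at least $P_i$ (or to $\infty$ if there is none) preserves~\eqref{eq:dsic}, so nothing is lost.

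If the distributions are arbitrary on $\{0\}\cup[a,b]$ with $a>0$, let $\Prices$ consist of the numbers $a(1+\eps)^j\le b$ with $j\ge0$. Replace $P_i$ by $\infty$ if $P_i>b$, and otherwise by the largest element of $\Prices$ not exceeding $\max\{P_i,a\}$. Then~\eqref{eq:dsic} holds for the payments $R_i/(1+\eps)$, whose expected utility is at least $\OPT/(1+\eps)$ by concavity. Halving $\eps$ restores the guarantee.

\end{document}
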